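\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HO}{\mathrm{HO}}
\newcommand{\HE}{\mathrm{HE}}
\newcommand{\ab}[1]{\langle #1\rangle}

\title{Supersymmetry and a sum rule for the heterotic $R^4$ interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact relation between two unprotected interactions of the ten-dimensional heterotic and type I string theories, $t_8t_8R^4$ and the single-trace interaction $s\,t_8\tr F^4$. Supersymmetry implies that their coefficients satisfy a fourth order differential equation in the string coupling. It follows that $R^4$ receives no contributions at two, three or four loops in either heterotic theory. Together with the strong coupling dualities, the equation determines $s\,t_8\tr F^4$ beyond one loop as an integral transform of $R^4$. It also gives a non-perturbative sum rule for the difference between the $R^4$ coefficients of the two heterotic theories. The self-dual Eisenstein series proposed by Green and Rudra for the $SO(32)$ theory, combined with their one-loop exact expression for the $E_8\times E_8$ theory, violates this sum rule by a factor of two. The sum rule is saturated exactly by the D-instanton series with half the instanton action. This is the series produced by a supergravity loop in the Ho\v rava--Witten background when the string tensions are obtained from the membrane tension.
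\end{abstract}

\section{Overview}
\label{sec:overview}

Quantitative tests of the dualities \cite{PW,HW} between the $Spin(32)/\mathbb Z_2$ heterotic (HO) theory, the $E_8\times E_8$ heterotic (HE) theory, the type I theory and M-theory have mostly involved interactions that are exact at one or two loops. The first interactions without this property are $t_8t_8R^4$ and the single-trace term $s\,t_8\tr F^4$. We denote their coefficients by $\cE_R(g)$ and $\cE_F(g)$, where $g$ is the heterotic coupling. Both are normalised to equal $2\zeta(3)$ at heterotic tree level.

Green and Rudra \cite{GR} studied these functions using one-loop supergravity in the Ho\v rava--Witten background. They suggested that $\cE_R$ has no perturbative corrections beyond one loop. In the HE theory it would have no further corrections at all. In the HO theory it would be given, up to a one-loop term, by the Eisenstein series $g^{3/2}E_{3/2}(i/g)$, which contains heterotic D-instantons. They stressed that there was no known reason for these expressions to be exact. For $\cE_F$ they evaluated a single Feynman diagram, which did not give the correct ratio of heterotic and type I tree-level coefficients.

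Little is established about either function. The genus-two contribution to $R^4$ vanishes by direct calculation \cite{DP,TV}, and \cite{DP} noted that this would extend to higher genus if the superstring chiral amplitudes had a suitable form. Bossard, Howe and Stelle \cite{BHS} found that in four and five dimensions the $R^4$ terms at one to four loops cannot be written as full superspace integrals, and suggested that non-renormalisation should hold up to four loops but not beyond. On the other hand, any function of the dilaton can be integrated over ten-dimensional superspace \cite{NT}, so no differential equation is expected for $\cE_R$ alone. Relations between gauge and gravitational coefficients have recently been derived for tree amplitudes that obey an additional discrete symmetry \cite{CHW,HWWZ}. That symmetry is broken by string loops.

In this paper we show that supersymmetry relates $\cE_F$ to $\cE_R$ at every value of the coupling. Let a hat denote subtraction of the heterotic tree-level and one-loop terms. Then in both heterotic theories
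\begin{equation}
(\theta-1)(\theta-2)(\theta-3)(\theta-4)\,\hE_F=12\,(2-3\theta)\,\hE_R\,,
\qquad \theta=\frac g2\,\frac{d}{dg}\,.
\label{main}
\end{equation}
Since $\theta$ counts the genus, $\cE_R$ has no terms of genus two, three or four. This establishes the range of non-renormalisation suggested in \cite{BHS}. The equation also reproduces the ratio of the type I disk and sphere coefficients, which is not used in deriving it.

Integrating \eqref{main} from weak to strong coupling leads to the sum rule
\begin{equation}
\int_0^\infty\frac{dg}{g^5}\,\Big(\cE_R^{\HO}(g)-\cE_R^{\HE}(g)\Big)=\frac43\,\zeta(4)\,,
\label{sumrule}
\end{equation}
where $g$ is normalised so that the type I and heterotic string scales are related by $\alpha'_I=g\,\alpha'$. The expressions proposed in \cite{GR} give $\frac23\zeta(4)$, so they cannot both be exact. However, the supergravity loop on which they were based is proportional to $E_{3/2}(i/2g)$ in this normalisation, and its instanton terms give precisely $\frac43\zeta(4)$.

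The derivation of \eqref{main} uses the supersymmetry Ward identities, the standard non-renormalisation of lower derivative terms and the existence of the genus expansion. The sum rule uses in addition the type I and Ho\v rava--Witten descriptions of the strong coupling limits. We do not determine $\cE_R$ itself, or decide whether it has perturbative terms beyond four loops.

\subsection*{Outline}

Section~\ref{sec:features} defines the coefficient functions and lists the known results that we use. In sections~\ref{sec:five} and \ref{sec:six} we obtain three differential relations from five-particle and six-particle amplitudes. The strategy is that of \cite{WY,LSWY}: the absence of a local supervertex implies a differential relation, whose coefficients can be fixed from known solutions. Here it is applied to interactions with different numbers of gauge fields. The relations are combined into \eqref{main} in section~\ref{sec:ode}. The sum rule is derived in section~\ref{sec:sum} and compared with the Eisenstein series in section~\ref{sec:eis}. Section~\ref{sec:disc} is a discussion, and the relations between the parameters of the various theories are given in appendix~\ref{sec:dict}.

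\section{Some features of four-particle amplitudes in $\mathcal N=1$ string theories}
\label{sec:features}

In both heterotic theories we define $g$ in terms of the ten-dimensional gravitational coupling $\kappa$, and introduce a parameter $a$, by
\begin{equation}
4\kappa^2=(2\pi)^7g^2\alpha'^4\,,\qquad a=\alpha'/4\,.
\label{gdef}
\end{equation}
The Yang--Mills coupling is $g_{YM}^2=\kappa^2/a\propto a^3g^2$.

\subsection{The coefficient functions}

We restrict all external momenta to a four-dimensional subspace. Tree diagrams are then those of the theory reduced on a six-torus, which is $\mathcal N=4$ supergravity coupled to vector multiplets. The states are described by on-shell superfields
\begin{equation}
V=g^++\dots+\eta^4g^-\,,\qquad
\Phi^+=h^{++}+\dots+\eta^4\bar\varphi\,,\qquad
\Phi^-=\varphi+\dots+\eta^4h^{--}\,,
\end{equation}
whose leading components have helicities $1$, $2$ and $0$. There is one multiplet $V$ for each gauge field, and six more come from the metric and two-form. The scalar $\varphi$ is the fluctuation of the four-dimensional axion-dilaton $\tau=\tau_1+i\tau_2$. If $\cV$ is the volume of the torus in heterotic string units, then at fixed four-dimensional Planck length
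\begin{equation}
g^2\propto\cV/\tau_2\,,\qquad a\propto\tau_2\,,\qquad g_4^2\propto1/\tau_2\,,
\label{scalings}
\end{equation}
where $g_4$ is the four-dimensional gauge coupling.

A superamplitude of degree eight in the $\eta$'s (an MHV amplitude) has the form $\delta^8(Q)\,M$. All four-particle amplitudes are of this type. Writing $M^{(0)}$ for the value in the two-derivative theory, we define four functions of $g$ by the local terms of relative order $a^3$,
\begin{equation}
\delta M=a^3\,stu\,M^{(0)}\times
\begin{cases}
\cE_F & \text{for } VVVV\,,\\
\cE_1 & \text{for } VVV\Phi^\pm\,,\\
\cE_2 & \text{for } VV\Phi^+\Phi^-\,,\\
\cE_R & \text{for } \Phi^+\Phi^+\Phi^-\Phi^-\,.
\end{cases}
\label{defs}
\end{equation}
Here the $V$'s are gauge multiplets, taken in a single $E_8$ in the HE theory. The two amplitudes in the second line are related by a ten-dimensional rotation.

In the first line $M^{(0)}$ is the Yang--Mills amplitude, whose colour factors are products of two structure constants. There is one other colour structure at this order, the double-trace interaction $s\,t_8(\tr F^2)^2$. We call its coefficient $\cD(g)$ and normalise it in \eqref{wwlin}. The last line is the contribution of $t_8t_8R^4$. The other eight-derivative structure, $t_8(\tr R^2)^2$, has only tree-level and one-loop terms and will drop out.

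The first three amplitudes also have one-loop logarithms at this order. We measure their arguments in heterotic string units. Another choice of scale changes only terms proportional to $g^2$, or $g^2\ln g$ if the scale involves a power of $g$.

\subsection{Known properties}
\label{sec:known}

We will use the following standard facts.
\begin{itemize}
\item The heterotic sphere amplitudes \cite{GS} give $\cE_F=\cE_1=\cE_2=\cE_R=2\zeta(3)$ at tree level.

\item Among interactions with at most two gauge fields, those with four derivatives arise only at tree level. Those with six derivatives, as well as $t_8(\tr R^2)^2$, arise only at tree level and one loop. These are the completions of the Lorentz Chern--Simons term and of the anomaly cancelling terms \cite{BdR,dRSW,Ts}.

\item At weak coupling each function has an asymptotic expansion $\cE\sim\sum_{h\ge0}\cE^{(h)}g^{2h}$, where $h$ is the genus.

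\item At strong coupling the HO theory is described by type I perturbation theory in $1/g$. The disk amplitude gives $a^3\cE_F=\zeta(3)\alpha_I'^3$ and the sphere amplitude gives $a^3\cE_R=2\zeta(3)(\alpha_I'/4)^3$, so that
\begin{equation}
\cE_F^{\HO}\sim64\,\zeta(3)\,g^3\,,\qquad \cE_R^{\HO}\sim2\,\zeta(3)\,g^3\qquad(g\to\infty)\,.
\label{typeI}
\end{equation}

\item At strong coupling the HE theory is M-theory on a long interval, and $a^3g^2\propto\ell_{11}^6$. In this limit $a^3\cE_R$ becomes a bulk coupling and $a^3\cE_F$ a coupling on one wall. Hence $\cE_R^{\HE}$ and $\cE_F^{\HE}$ grow at most as $g^2\ln g$.
\end{itemize}
As usual, we take the functions to be smooth for $0<g<\infty$ and their asymptotic expansions to be differentiable term by term.

\subsection{Reduction to a linear problem}
\label{sec:linear}

We will need the Ward identities at order $a^3$ for two sets of amplitudes. The first consists of $VVVV\Phi^-$ and $VVV\Phi^+\Phi^-$. The second consists of the eight-derivative amplitudes with at most two gauge multiplets, both in the Cartan subalgebra. By an \emph{invariant} we mean a local correction of order $a^3$ to the two-derivative action which satisfies these identities when inserted once in tree diagrams.

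The order $a^3$ part $S_3$ of the effective action need not be an invariant, because two other kinds of diagram contribute at the same order.

The first kind are trees with several vertices of lower order. In the second set of amplitudes each vertex has at most two gauge legs, since a subtree with no external gauge particle cannot emit a single gauge field. The possibilities are then three four-derivative vertices, or one four-derivative and one six-derivative vertex. By section~\ref{sec:known} these are proportional to $1$ or $g^2$. In the first set there are no such diagrams. A five-point tree with two higher derivative vertices would have to contain the cubic $R^2$ vertex and a five-derivative $VVV\Phi$ vertex, and the latter does not exist. The only other contribution of a lower order vertex is that of the six-derivative $VV\Phi\Phi$ vertex to the double-trace part of $VVVV\Phi^-$, which is again proportional to $1$ or $g^2$.

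The second kind are ten-dimensional loops. A gauge loop costs a factor $g_{YM}^2\propto a^3g^2$ and a gravitational loop a factor $\kappa^2\propto a^4g^2$. Only a single gauge loop with two-derivative vertices can therefore occur. It is proportional to $g^2$, or to $g^2\ln g$ after a change of scale.

All these terms are annihilated by
\begin{equation}
\mathcal P=\theta\,(\theta-1)^2\,.
\label{Pdef}
\end{equation}
At fixed $\alpha'$ a constant shift of the dilaton simply rescales the two-derivative action. Acting with $\theta$ on a normalised amplitude that is linear in $S_3$ is therefore the same as acting on the coefficient functions in $S_3$. It follows that \emph{$\mathcal PS_3$ is an invariant}.

In the next two sections the symbols $\cE$ and $\cD$ denote the coefficients of an arbitrary invariant. One example is the $\zeta(3)$ term in the heterotic tree-level action.

\section{Five-particle amplitudes and the soft dilaton}
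\label{sec:five}

\subsection{Absence of contact terms}
\label{sec:contact}

Let $\delta M$ be the change in a five-particle MHV amplitude produced by an invariant. For any two legs $k,l$, the product $\ab{kl}^4\delta M$ is a component amplitude, so $\delta M$ has only physical poles. There is no pole at $[ij]=0$, since its residue would involve a four-particle superamplitude of degree four. The residue at $\ab{ij}=0$ is the product of a corrected four-particle amplitude and one of the cubic vertices of degree four,
\begin{equation}
VVV\,,\qquad VV\Phi^+\,,\qquad \Phi^+\Phi^+\Phi^-\,.
\label{cubic}
\end{equation}
The six additional vector multiplets enter these vertices only in pairs, so they are not exchanged.

Two expressions with the same residues differ by a polynomial in the spinors. A polynomial with helicities $h_i\geq 0$ contains at least $2\sum_ih_i$ spinors, so its mass dimension is at least $\sum_ih_i$. At order $a^3$ we have
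\begin{equation}
\begin{array}{c|cc}
 & \text{dimension of }\delta M & \sum_i h_i\\ \hline
VVVV\Phi^- & 2 & 4\\
VVV\Phi^+\Phi^- & 3 & 5
\end{array}
\end{equation}
Both amplitudes are therefore determined by their residues.

We will compare this with the limit in which the state $\varphi$ in $\Phi^-$ has zero momentum. For the first amplitude choose the other states to be four scalars. For the second choose two gaugini, a scalar and $h^{++}$. No cubic vertex attaches $\varphi$ to these scalars or gaugini. The diagram in which it is attached to the graviton is proportional to $(\epsilon\cdot k_\varphi)^2/(k\cdot k_\varphi)$ and vanishes in the limit. The soft limit is thus the derivative of the four-particle amplitude with respect to the modulus.

The normalisation of this derivative follows from the two-derivative theory. Omitting powers of $g_4$, the colour-ordered amplitudes are \cite{DGK}
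\begin{equation}
M^{(0)}(V_1\cdots V_n)=\frac1{\ab{12}\cdots\ab{n1}}\,,\qquad
M^{(0)}(V_1\cdots V_n\Phi^-)=\frac{\varkappa}{\ab{12}\cdots\ab{n1}}\,,
\label{PT}
\end{equation}
where the constant $\varkappa$ is independent of $n$. The four-scalar amplitude is proportional to $g_4^2\propto1/\tau_2$, and no coupling depends on $\tau_1$. A soft $\varphi$ therefore acts as
\begin{equation}
-\varkappa\,\tau_2\,\partial_{\tau_2}\,.
\label{soft}
\end{equation}
With external fermions there is also an additive constant, from the $U(1)$ connection. By \eqref{scalings}, $\tau_2\partial_{\tau_2}=-\theta$ on functions of $g$.

\subsection{Four gauge particles}

By \eqref{cubic}, the poles of $\delta M(VVVV\Phi^-)$ are at $\ab{ij}=0$ with $i,j$ both gauge particles. Gauge exchange gives a residue proportional to $\cE_1$. The single-trace amplitude is therefore $\cE_1/(2\zeta(3))$ times its value for the heterotic tree-level invariant.

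The four-particle amplitude is proportional to $g_4^2a^3\cE_F\propto\tau_2^2\,\cE_F$, so the soft limit is proportional to $(2-\theta)\cE_F$. For the heterotic tree-level invariant this equals $4\zeta(3)$. Hence
\begin{equation}
(2-\theta)\,\cE_F=2\,\cE_1\,.
\label{rel1}
\end{equation}

A pole in the double-trace amplitude would require a six-derivative $VV\Phi\Phi$ vertex, which an invariant does not contain. That amplitude vanishes, and so
\begin{equation}
(2-\theta)\,\cD=0\,.
\label{relD}
\end{equation}
Applied to $\mathcal PS_3$, this reproduces the known statement that the full coefficient $\cD$ is a polynomial of degree two in $g^2$ (see \cite{BGRV,LSWY}).

\subsection{Three gauge particles and a graviton}

Label the $\Phi^+$ leg by $4$ and define $y_{ij}=\ab{ij}[i4][j4]=-y_{ji}$. The two-derivative amplitudes are
\begin{equation}
M^{(0)}(V_1V_2V_3\Phi_4^+)=\frac{\varkappa'\,y_{12}^2}{stu}\,\frac1{\ab{12}\ab{23}\ab{31}}\,,\qquad
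M^{(0)}(V_1V_2\Phi_4^+\Phi^-)=\frac{\varkappa'\,y_{12}^2}{stu}\,\frac{\varkappa}{\ab{12}\ab{21}}\,.
\label{trees}
\end{equation}
The same constant $\varkappa'$ multiplies the three-particle amplitudes \eqref{PT} in both expressions, because the pole at $\ab{14}=0$ involves the same gravitational vertex.

The amplitude $\delta M(V_1V_2V_3\Phi_4^+\Phi_5^-)$ has poles at $\ab{i4}=0$ and $\ab{45}=0$, with residues proportional to $\cE_1$. It also has poles at $\ab{ij}=0$ for $i,j\le3$, with residues proportional to $\cE_2$. At $\ab{12}=0$ write $\lambda_1=z_1\lambda_P$ and $\lambda_2=z_2\lambda_P$, where $P=k_1+k_2$. Yang--Mills factorisation, normalised by \eqref{PT}, requires
\begin{equation}
\delta M\;\to\;\frac{\delta M(V_PV_3\Phi_4^+\Phi_5^-)}{z_1z_2\ab{12}}
=\varkappa\varkappa'a^3\,\cE_2\,\frac{(y_{23}-y_{31})^2}{\ab{12}\ab{23}\ab{31}}\,,
\end{equation}
where we used $y_{P3}=y_{13}+y_{23}$. The cyclically symmetric function
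\begin{equation}
X=\varkappa\varkappa'a^3\,
\frac{y_{12}^2+y_{23}^2+y_{31}^2-2y_{12}y_{23}-2y_{23}y_{31}-2y_{31}y_{12}}{\ab{12}\ab{23}\ab{31}}
\end{equation}
has these three residues with $\cE_2=1$, and has no other poles. Let $H$ be the amplitude of the heterotic tree-level invariant divided by $2\zeta(3)$, which has $\cE_1=\cE_2=1$. Since the residues determine the amplitude,
\begin{equation}
\delta M=\cE_1\,H+(\cE_2-\cE_1)\,X\,.
\label{HX}
\end{equation}

When $k_5\to0$, momentum conservation gives $y_{12}=y_{23}=y_{31}$. Therefore $X\to-3\varkappa N$, where $N=a^3stu\,M^{(0)}(V_1V_2V_3\Phi_4^+)$. By \eqref{soft}, the left-hand side of \eqref{HX} tends to $-\varkappa N(c-\theta)\cE_1$ for some constant $c$ that is the same for every invariant. In particular $H\to-\varkappa cN$. The constant cancels in \eqref{HX}, leaving $\theta\cE_1=-3(\cE_2-\cE_1)$, or
\begin{equation}
(3-\theta)\,\cE_1=3\,\cE_2\,.
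\label{rel2}
\end{equation}

\section{Six-particle amplitudes}
\label{sec:six}

The relation between $\cE_2$ and $\cE_R$ involves only abelian fields. Restricting to the Cartan subalgebra gives ungauged $\mathcal N=4$ supergravity with $22$ vector multiplets. Keeping a single one, specified by a unit vector $e\in\mathbb R^{22}$, is a consistent truncation of the two-derivative theory. An invariant restricts to an invariant of the truncated theory, whose moduli space is
\begin{equation}
\frac{SL(2,\mathbb R)}{U(1)}\times\frac{SO(6,1)}{SO(6)}\,.
\label{coset}
\end{equation}
Let $\Delta_\tau$ and $\Delta_6$ be the Laplacians on these two hyperbolic spaces of unit radius.

\subsection{The form of the constraint}

Consider any eight-derivative invariant of the truncated theory, whether or not it comes from ten dimensions. We use only its amplitudes with no $V$ legs or two $V$ legs, a set that is closed under factorisation. Let $f_2$ and $f_R$ be its four-particle coefficients, normalised as $a^3\cE_2$ and $a^3\cE_R$ in \eqref{defs}. They are functions on \eqref{coset}. We will show that
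\begin{equation}
\Delta_\tau f_2=c_1\,\Delta_6f_R+c_2\,f_2+c_3\,f_R\,,
\label{form}
\end{equation}
with constants $c_i$ that do not depend on the invariant.

Fix a point $p$ of moduli space. The four quantities in \eqref{form}, evaluated at $p$, are linear functionals on the space of invariants. It is enough to show that $\Delta_\tau f_2$ vanishes at $p$ whenever the other three do. The $c_i$ are then independent of $p$, because the duality group acts transitively and maps invariants to invariants.

All four functionals are unchanged by the stabiliser $U(1)\times SU(4)$ of $p$ and by $V\to-V$. We may therefore average the invariant over this compact group. An $n$-particle superamplitude of degree $d$, with $n_\pm$ legs $\Phi^\pm$, has $U(1)$ charge proportional to $n_+-n_--n+d/2$ (see \cite{CKRT}). After averaging, this charge vanishes and $d$ is a multiple of four. Suppose now that $f_2=f_R=\Delta_6f_R=0$ at $p$, and consider the amplitudes at $p$ in turn.

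\begin{itemize}
\item[(i)] There are no three-particle amplitudes. Their dimension would equal the modulus of the total helicity, which is at most six.

\item[(ii)] A four-particle amplitude has $d=8$ and hence $n_+=n_-$. The only two possibilities are proportional to $f_2$ and $f_R$, and vanish.

\item[(iii)] The five-particle amplitudes therefore have no poles. For $d=8$ we have $n_+-n_-=1$, so $\sum_ih_i=5+n_+-n_-=6$. But $\delta M$ has dimension four, so it vanishes by the argument of section~\ref{sec:contact}. The case $d=12$ is its conjugate.

\item[(iv)] The six-particle amplitude $\Phi_1^+\Phi_2^+\Phi_3^-\Phi_4^-V_5V_6$, which has $d=12$, is therefore a polynomial of dimension eight. Following \cite{EFK}, we use the supercharges $\bar Q$ to set $\eta_1=\eta_2=0$, and the factor $\delta^8(Q)$ to eliminate $\eta_3$ and $\eta_4$. The superamplitude is thus determined by its components in which the first four states are $h^{++}h^{++}h^{--}h^{--}$. These four gravitons use all sixteen available spinors. The remaining two states must be scalars $\phi_I,\phi_J$, and the component must be a constant multiple of $\delta_{IJ}[12]^4\ab{34}^4$.
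\end{itemize}

Since the lower-point amplitudes vanish, the corresponding vertices can be removed by field redefinitions. Setting the momenta of two scalars to zero then gives a second derivative of a four-particle coefficient, with no additional terms. The constant in (iv) is thus proportional to $\Delta_6f_R$, which is zero, and the whole superamplitude vanishes. Its components with $\varphi$ and $\bar\varphi$ at zero momentum are proportional to $\Delta_\tau f_2$, which must also vanish. This proves \eqref{form}.

\subsection{Determination of the constants}

We first need the dependence of $\cV$ on the second factor in \eqref{coset}. The right-moving Narain momenta $p_R^i$ of the six unit Kaluza--Klein charges have Gram determinant proportional to $\cV^{-2}$. At vanishing Wilson lines their left-moving momenta are $p_L^i=(p_R^i,0)\in\mathbb R^6\oplus\mathbb R^{16}$. Moving a distance $r$ in the direction of a unit vector $n\in\mathbb R^6$ is the boost $p_R\cdot n\to\cosh r\;p_R\cdot n+\sinh r\;p_L\cdot e$. It follows that
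\begin{equation}
\cV\to\frac{\cV}{\cosh r+(n\cdot e)\sinh r}\,,
\end{equation}
where $n\cdot e=0$ if $e$ is a gauge direction. Expanding to second order in $r$ gives, at $r=0$,
\begin{equation}
\Delta_6\,\cV^h=
\begin{cases}
h(h-5)\,\cV^h & \text{if } e\in\mathbb R^6\,,\\
-6h\,\cV^h & \text{if } e\in\mathbb R^{16}\,.
\end{cases}
\label{lap}
\end{equation}
We also have $\Delta_\tau\tau_2^\nu=\nu(\nu-1)\tau_2^\nu$, and a genus-$h$ term scales as $a^3g^{2h}\propto\tau_2^{3-h}\cV^h$. Three known invariants now fix the constants.

\subsubsection*{\it The type II invariants}

The tree-level and one-loop $R^4$ terms of the type IIB theory become $\mathcal N=1$ invariants after projecting by $(-1)^{F_L}$. They multiply every four-particle supergravity amplitude by the same multiple of $stu$. Taking $e\in\mathbb R^6$ we have $f_2=f_R\propto\tau_2^{3-h}\cV^h$, and \eqref{form} becomes
\begin{equation}
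(3-h)(2-h)=c_1\,h(h-5)+c_2+c_3\,,\qquad h=0,1\,.
\end{equation}
This gives $c_1=1$ and $c_2+c_3=6$. With these values the equation holds for every $h$, as it must in order to accommodate the type IIB D-instanton terms.

\subsubsection*{\it The one-loop divergence}

The coefficient of the one-loop logarithmic divergence of the ten-dimensional two-derivative theory is also an invariant. Its part of order $a^3$ has $h=1$. The four-gluon amplitude is a sum over orderings of $\mathrm{Tr}_{\rm adj}(T^1T^2T^3T^4)$ times a scalar box integral \cite{GSB}, whose logarithmic divergence in ten dimensions is proportional to $s+t$. The symmetrised trace cancels in the sum. The remainder is proportional to the dual Coxeter number times a product of two structure constants, so $\cE_F\ne0$. By \eqref{rel1} and \eqref{rel2}, $\cE_2=\cE_F/3\neq0$. On the other hand $\cE_R=0$, because the one-loop four-graviton amplitude has dimension ten.

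Taking $e\in\mathbb R^{16}$ we have $f_2\propto\tau_2^2\cV$ and $f_R=0$. Hence $c_2=2$ and $c_3=4$, so that
\begin{equation}
(\Delta_\tau-2)\,f_2=(\Delta_6+4)\,f_R\,.
\label{fourd}
\end{equation}

We finally apply \eqref{fourd} to an arbitrary ten-dimensional invariant, with $e$ a gauge direction. On $a^3\cE(g)$ the operator $\Delta_\tau$ acts as $(3-\theta)(2-\theta)$ and $\Delta_6$ acts as $-6\theta$. The result is
\begin{equation}
(1-\theta)(4-\theta)\,\cE_2=(4-6\theta)\,\cE_R\,.
\label{rel3}
\end{equation}

\section{The differential equation and string perturbation theory}
\label{sec:ode}

We now return to the coefficients of the full effective action, and write $\hE=\cE-\cE^{(0)}-\cE^{(1)}g^2$. Equations \eqref{rel1}, \eqref{rel2} and \eqref{rel3} hold for $\mathcal P\cE=\mathcal P\hE$. They therefore hold for $\hE$ up to a linear combination of $1$, $g^2$ and $g^2\ln g$. Every $\hE$ is $O(g^4)$ at weak coupling, so this combination is zero. Thus
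\begin{equation}
\hE_1=\tfrac12(2-\theta)\,\hE_F\,,\qquad
\hE_2=\tfrac13(3-\theta)\,\hE_1\,,\qquad
(1-\theta)(4-\theta)\,\hE_2=(4-6\theta)\,\hE_R\,.
\label{chain}
\end{equation}
Eliminating $\hE_1$ and $\hE_2$ gives \eqref{main}.

\subsection*{\it Heterotic perturbation theory}

At each genus $h\ge2$ equation \eqref{main} states that
\begin{equation}
\cE_R^{(h)}=-\frac{(h-1)(h-2)(h-3)(h-4)}{12\,(3h-2)}\;\cE_F^{(h)}\,.
\label{genus}
\end{equation}
In both heterotic theories it follows that
\begin{equation}
\cE_R^{(2)}=\cE_R^{(3)}=\cE_R^{(4)}=0\,.
\label{nonren}
\end{equation}
A non-zero value would require a term $g^{2h}\ln g$ in the four-gluon amplitude, which the genus expansion cannot produce. The case $h=2$ agrees with \cite{DP}. Similarly \eqref{chain} gives $\cE_1^{(2)}=\cE_2^{(2)}=\cE_2^{(3)}=0$. At any genus $h\ge5$ the $R^4$ term vanishes if and only if the $s\,t_8\tr F^4$ term does.

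\subsection*{\it Type I perturbation theory}

The terms $k$ orders beyond the leading type I contributions are proportional to $g^{3-k}$. The cases $k=1,3$ are affected by the subtraction in $\hE$. For all other $k$, setting $\theta=(3-k)/2$ gives
\begin{equation}
\cE_F\big|_{g^{3-k}}=\frac{96\,(3k-5)}{(k-1)(k+1)(k+3)(k+5)}\;\cE_R\big|_{g^{3-k}}\,.
\label{typeIratio}
\end{equation}
For $k=0$ the ratio is $32$, in agreement with \eqref{typeI}. No open string amplitude was used in sections~\ref{sec:five} and \ref{sec:six}, so this is an independent test involving all three relations in \eqref{chain}. For $k=2$ the predicted ratio is $32/35$.

The zero of the right-hand side of \eqref{main} at $\theta=2/3$ also has a simple meaning. By appendix~\ref{sec:dict}, $a^3g^{4/3}\propto\ell_{11}^7/R_{11}$ in the HE theory. This is the scaling of an $R^4$ term localised on a Ho\v rava--Witten wall. It could not be accompanied by a local gauge interaction on the wall with a coefficient proportional to $1/R_{11}$.

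\section{The sum rule}
\label{sec:sum}

\subsection{Solution of the differential equation}

The homogeneous solutions of \eqref{main} are $g^2$, $g^4$, $g^6$ and $g^8$. The first is excluded by $\hE_F=O(g^4)$ at weak coupling. The other three are excluded because $\hE_F=O(g^3)$ at strong coupling in both theories. So $\hE_F$ is uniquely determined by $\hE_R$. Using
\begin{equation}
\frac{12(2-3\theta)}{(\theta-1)(\theta-2)(\theta-3)(\theta-4)}
=\frac2{\theta-1}-\frac{24}{\theta-2}+\frac{42}{\theta-3}-\frac{20}{\theta-4}\,,
\end{equation}
the solution with these boundary conditions is
\begin{equation}
\hE_F(g)=4\int_0^g\frac{dx}x\,\frac{g^2}{x^2}\,\hE_R(x)
+\int_g^\infty\frac{dx}x\left(48\,\frac{g^4}{x^4}-84\,\frac{g^6}{x^6}+40\,\frac{g^8}{x^8}\right)\hE_R(x)\,.
\label{solution}
\end{equation}
The integrals converge since $\hE_R=O(x^3)$ at infinity and, by \eqref{nonren}, $\hE_R=O(x^{10})$ at zero. Expanding at small $g$ gives
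\begin{equation}
\cE_F^{(2)}=48\int_0^\infty\frac{dg}{g^5}\,\hE_R\,,\qquad
\cE_F^{(3)}=-84\int_0^\infty\frac{dg}{g^7}\,\hE_R\,,\qquad
\cE_F^{(4)}=40\int_0^\infty\frac{dg}{g^9}\,\hE_R\,.
\label{moments}
\end{equation}
Three perturbative coefficients of the gauge amplitude are thus moments of the exact $R^4$ coefficient, including all its non-perturbative terms. We will now compute the difference between the values of $\cE_F^{(2)}$ in the two theories.

\subsection{An amplitude common to the two heterotic theories}

Let $W^\pm$ be the gauge particles associated with a pair of roots $\pm\beta$, and consider the amplitude $W_1^+W_2^+W_3^-W_4^-$. At genus two the gauge lattice $\Lambda$ enters its integrand only through
\begin{equation}
\Theta_\Lambda(\Omega,z)=\sum_{p_1,p_2\in\Lambda}\exp\big(i\pi\,\Omega_{IJ}\,p_I\cdot p_J+2\pi i\,z_I\,\beta\cdot p_I\big)\,,\qquad
z_I=\int_{x_3+x_4}^{x_1+x_2}\omega_I\,.
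\end{equation}
Here $\Omega$ is the period matrix, $\omega_I$ are the holomorphic differentials and $x_i$ are the positions of the vertex operators.

Each of the two lattices has $480$ roots, which are permuted transitively by its automorphisms. Hence $480\,\Theta_\Lambda(\Omega,z)$ is the coefficient of $e^{2\pi i\Omega_{33}}$ in the genus-three theta series of $\Lambda$, with $\Omega_{I3}=z_I$. A theorem of Igusa and Kneser \cite{Ig,Kn} states that the theta series of the two even self-dual lattices of rank sixteen coincide up to genus three. The HO and HE amplitudes are therefore identical at genus two, and likewise at lower genus. The same holds for the four-graviton amplitudes.

\subsection{The genus-two coefficient}

Up to an overall kinematic factor, the sphere amplitude for this process is \cite{GS}
\begin{equation}
\left(\frac2{tu}+\frac a{t(1+at)}+\frac a{u(1+au)}\right)\prod_{x=s,t,u}\frac{\Gamma(1-ax)}{\Gamma(1+ax)}\,.
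\label{ww}
\end{equation}
The first term is single-trace and the other two are double-trace. In the same normalisation, the exact local term linear in the Mandelstam invariants is
\begin{equation}
a^3s\,\big(2\,\cE_F+\cD\big)\,,
\label{wwlin}
\end{equation}
which fixes our normalisation of $\cD$. We have just shown that $2\cE_F^{(2)}+\cD^{(2)}$ is the same in the two theories.

Since $\cD$ is a polynomial of degree two in $g^2$, the coefficient $\cD^{(2)}$ can be read off at strong coupling. In the HO theory a $g^4$ term would dominate the type I disk contribution \eqref{typeI}, so $\cD^{(2)}_{\HO}=0$.

In the HE theory the leading double-trace term at strong coupling comes from the exchange of one bulk propagator with both ends on the same wall \cite{DGG,GR}. All other diagrams carry more powers of $\ell_{11}$. On an interval of length $\pi R_{11}$, the massless pole $a/t$ in \eqref{ww} is replaced by
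\begin{equation}
a\sum_{m\in\mathbb Z}\frac1{t-m^2/R_{11}^2}
=\frac at-2\zeta(2)\,aR_{11}^2-2\zeta(4)\,aR_{11}^4\,t+\dots\,,
\label{KK}
\end{equation}
and similarly for $a/u$. Using $t+u=-s$ and $R_{11}^2=8ag^2$ from \eqref{dictHE}, we find $\cD^{(2)}_{\HE}=128\,\zeta(4)$. Therefore
\begin{equation}
\cE_F^{(2)}\big|_{\HO}-\cE_F^{(2)}\big|_{\HE}=64\,\zeta(4)\,.
\label{diff}
\end{equation}

The tree-level and one-loop terms in $\cE_R$ are the same in the two theories, so the hats may be dropped in the difference. Substituting \eqref{diff} in the first equation of \eqref{moments} gives the sum rule \eqref{sumrule}.

The normalisations can be checked at genus one. There the constant term in the HE amplitude is $-4\zeta(2)aR_{11}^2=-2\zeta(2)g^2\alpha'^2$. In the HO theory it is the type I disk term $-2\zeta(2)\alpha_I'^2$. These are equal, as required, precisely when $\alpha_I'=g\alpha'$.

\section{Comparison with the bulk supergravity loop}
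\label{sec:eis}

The Eisenstein series that appears in \cite{GR} has the expansion \cite{GG}
\begin{align}
Z(g)\equiv g^{3/2}E_{3/2}(i/g)&=\sum_{(m,n)\ne(0,0)}\frac1{(m^2+n^2/g^2)^{3/2}}=2\zeta(3)+4\zeta(2)\,g^2+I(g)\,,\nonumber\\
I(g)&=16\pi g\sum_{k\ge1}k\,\sigma_{-2}(k)\,K_1(2\pi k/g)\,,
\end{align}
where $\sigma_{-2}(k)=\sum_{d|k}d^{-2}$. The instanton series $I(g)$ has positive terms and can be integrated term by term. We use $\int_0^\infty dw\,w^{2h-2}K_1(w)=2^{2h-3}\Gamma(h-1)\Gamma(h)$ and $\sum_k\sigma_{-2}(k)k^{2-2h}=\zeta(2h-2)\zeta(2h)$. For $h>3/2$ this gives
\begin{equation}
\int_0^\infty\frac{dg}{g^{2h+1}}\,I(g)=\frac{4\,\Gamma(h-1)\Gamma(h)}{\pi^{2h-2}}\,\zeta(2h-2)\,\zeta(2h)\,.
\label{mellin}
\end{equation}

At large $g$ we have $Z(g)\sim2\zeta(3)g^3$. So for every $\lambda>0$ the function $\lambda^{-3}Z(\lambda g)$ has the correct type I sphere coefficient \eqref{typeI}. Its instantons have action $2\pi k/(\lambda g)$, and their contribution to the sum rule is
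\begin{equation}
\int_0^\infty\frac{dg}{g^5}\,\lambda^{-3}I(\lambda g)=\frac{2\lambda}3\,\zeta(4)\,.
\label{lambda}
\end{equation}

The proposal of \cite{GR} is that the same series also supplies the heterotic sphere coefficient, which means $\lambda=1$, and that $\hE_R^{\HE}=0$. This gives half the value required by \eqref{sumrule}. At least one of these two statements must therefore be false. The value that satisfies the sum rule is $\lambda=2$.

We may compare this with the supergravity loop itself. On an interval of length $\pi R_{11}$ times a circle of radius $R_{10}$, the terms with non-zero winding give \cite{GGV,GR}
\begin{equation}
a^3\cE_R\big|_{\rm loop}=\frac{\ell_{11}^9}{64}\sum_{(m,n)\ne(0,0)}\frac1{(m^2R_{11}^2+n^2R_{10}^2)^{3/2}}\,,
\label{bulk}
\end{equation}
up to terms that are one-loop in the HO theory. The normalisation relative to the tree amplitude is the same as on a torus, since the orbifold halves both the mode sum and the volume. In particular the $m=0$ terms give the type I sphere coefficient. From appendix~\ref{sec:dict} we have $a=\ell_{11}^3/(2R_{11})$, and the HO coupling is $g=R_{11}/(2R_{10})$. Hence
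\begin{equation}
\cE_R\big|_{\rm loop}=\tfrac18\,Z(2g)\,.
\label{loop}
\end{equation}
This is the case $\lambda=2$. \emph{The D-instanton terms of the supergravity loop saturate the sum rule exactly}, with no adjustable parameter. The loop \eqref{bulk} played no part in the derivation of \eqref{sumrule}.

\section{Discussion}
\label{sec:disc}

Although neither $t_8t_8R^4$ nor $s\,t_8\tr F^4$ is protected, beyond one loop they are governed by a single function of the coupling. We end with some comments on what this does and does not determine.

\begin{itemize}
\item The absence of $R^4$ terms at genus two, three and four, and the relation \eqref{genus} at higher genus, do not depend on any duality. They do depend on the non-abelian gauge fields. The abelian relation \eqref{rel3} alone excludes only genus four.

\item If $\hE_R$ is exponentially small at weak coupling, then \eqref{solution} shows that the perturbative expansion of $\cE_F$ terminates at four loops. The single diagram evaluated in \cite{GR} has the same feature. Unlike that diagram, \eqref{solution} has the correct type I disk coefficient whenever $\cE_R$ has the correct sphere coefficient.

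\item The agreement between \eqref{sumrule} and \eqref{loop} is quantitative evidence for HO instantons with action $\pi k/g$. It tests the sum over all instanton numbers, together with the fluctuations around each instanton. However, one moment does not determine a function, and we have not shown that $\cE_R^{\HO}-\cE_R^{\HE}$ equals $\frac18I(2g)$.

\item The loop \eqref{loop} contains only one eighth of the heterotic sphere coefficient. A constant does not affect the sum rule, but this shows that the loop is not the complete $R^4$ coefficient. Terms of genus five and higher remain possible in both theories.

\item There is a further test at genus three. If the instanton series also saturates the second moment in \eqref{moments}, then \eqref{mellin} implies $\cE_F^{(3)}|_{\HO}-\cE_F^{(3)}|_{\HE}=-\frac{896}{15}\,\zeta(6)$. This is a conjecture, which could be checked by a genus-three calculation of the difference between the two $W^+W^+W^-W^-$ amplitudes.
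\end{itemize}

\appendix

\section{The M-theory/string theory dictionary}
\label{sec:dict}

The sum rule is sensitive to factors of two in the relations between parameters, so we record them here. Related normalisation questions are discussed in \cite{Co}. Our radii have dimensions of length, and the eleven-dimensional action is integrated over the interval $0\le x^{11}\le\pi R_{11}$. The gravitational coupling and membrane tension are
\begin{equation}
2\kappa_{11}^2=(2\pi)^8\ell_{11}^9\,,\qquad T_2=\frac1{(2\pi)^2\ell_{11}^3}\,.
\end{equation}
The heterotic string is a membrane stretched across the interval, with tension $\pi R_{11}T_2$. The type IA string is a membrane wrapped on the circle, with tension $2\pi R_{10}T_2$. T-duality does not change either tension, so
\begin{equation}
\alpha'=\frac{2\ell_{11}^3}{R_{11}}\,,\qquad \alpha_I'=\frac{\ell_{11}^3}{R_{10}}\,.
\label{tensions}
\end{equation}

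In the HE theory $\kappa^2=\kappa_{11}^2/(\pi R_{11})$. Together with \eqref{gdef} this gives
\begin{equation}
R_{11}^2=2g^2\alpha'=8ag^2\qquad(\HE)\,.
\label{dictHE}
\end{equation}
In the HO theory we equate the heterotic relation $g_{YM}^2=4\kappa^2/\alpha'$ with the type I relation $g_{YM}^2=2(2\pi)^{7/2}\kappa\,\alpha_I'$ \cite{Po}. This gives $4\kappa^2=(2\pi)^7\alpha'^2\alpha_I'^2$, and therefore
\begin{equation}
g=\frac{\alpha_I'}{\alpha'}=\frac{R_{11}}{2R_{10}}\qquad(\HO)\,.
\end{equation}
The dictionary of \cite{GR} has $\alpha'=\ell_{11}^3/R_{11}$ in place of the first relation in \eqref{tensions}, and hence $\alpha_I'/\alpha'=R_{11}/R_{10}$. This accounts for the difference between $\lambda=1$ and $\lambda=2$ in section~\ref{sec:eis}.

\end{document}
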